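\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Exp}{\mathbb E}
\newcommand{\Y}{\mathcal Y}
\newcommand{\B}{\mathcal B}

\title{Polynomial-time perfect matchings in hypergraphs of every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Keevash, Knox and Mycroft gave a polynomial-time algorithm that finds a perfect matching, or certifies that there is none, in any $n$-vertex $k$-graph of minimum codegree at least $(1/k+\gamma)n$. We extend this to every density $p>0$. A deterministic $n^{O(k)}$-time algorithm does the same for $k$-graphs whose codegrees lie between $(1/k+\gamma)pn$ and $O(pn)$, provided that linear-sized vertex sets never span density noticeably above $p$. The original setting is $p=1$, and the other end of the range includes Steiner systems. The problem becomes NP-hard if $1/k$ is lowered or if either upper bound is dropped. We also obtain certificates of optimal size, which proves a conjecture of Keevash, Knox and Mycroft.
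\end{abstract}
\maketitle

\section{Introduction}

A perfect matching in a $k$-uniform hypergraph ($k$-graph) is a set of disjoint edges covering every vertex. For $k\ge3$, deciding whether one exists is NP-complete~\cite{Karp}, but the problem is known to become tractable in sufficiently dense hypergraphs. We show that it is enough to be dense relative to a natural upper bound, and that the hypergraph itself may be as sparse as a design. Throughout, $H$ is a $k$-graph on a set $V$ of $n$ vertices, and $k$ divides $n$.

\subsection{Minimum degree conditions}
The \emph{degree} $d_H(S)$ of $S\sub V$ is the number of edges containing $S$. We write $\delta_j(H)$ for the least degree of a $j$-set, and call degrees of $(k-1)$-sets \emph{codegrees}. R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} showed that the minimum codegree forcing a perfect matching is $n/2-O(1)$. Karpi\'nski, Ruci\'nski and Szyma\'nska~\cite{KRS} decided the problem in polynomial time slightly below this value, while Szyma\'nska~\cite{Sz} proved it NP-complete at codegree $(1/k-\gamma)n$.

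Keevash, Knox and Mycroft~\cite[Theorem 1.1]{KKM} closed most of the gap. If $\delta_{k-1}(H)\ge(1/k+\gamma)n$, their algorithm finds a perfect matching or a certificate that none exists in time $O(n^{3k^2-7k+1})$. Polynomial time was later reached at codegree $n/k$ by Han~\cite{Han}, and at $n/k-O(1)$ by Han and Keevash~\cite{HK}. Extending work of Han and Treglown~\cite{HT}, Gan and Han~\cite{GH} treated every minimum $j$-degree above the threshold for a perfect fractional matching. That threshold is now known asymptotically, through the recent proofs of Feige's inequality (see~\cite{MS}). All these results concern $k$-graphs with $\Omega(n^k)$ edges.

\subsection{Sparse hypergraphs}
For $X_1,\dots,X_k\sub V$, let $e_H(X_1,\dots,X_k)$ be the number of tuples in $X_1\times\dots\times X_k$ that form an edge.

\begin{defin}
We call $H$ \emph{$(p,K,\eps)$-bounded} if
\begin{itemize}
\item[(B1)] every codegree is at most $Kpn$, and
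\item[(B2)] $e_H(X_1,\dots,X_k)\le p|X_1|\cdots|X_k|+\eps pn^k$ for all $X_1,\dots,X_k\sub V$.
\end{itemize}
\end{defin}

This property passes to spanning subgraphs, and every $k$-graph is $(1,1,0)$-bounded. The setting of~\cite{KKM} is therefore the case $p=1$ of our main theorem. Note that $\eps$ does not depend on $p$.

\begin{thm}\label{main}
Fix $k\ge3$, $\gamma>0$ and $K\ge1$. There are $\eps>0$ and a deterministic algorithm with the following property. For any $p>0$, given a $(p,K,\eps)$-bounded $k$-graph $H$ on $n$ vertices with $\delta_{k-1}(H)\ge(1/k+\gamma)pn$, it outputs a perfect matching or a certificate that $H$ has none. Its running time is $O(n^{Ck})$, where $C$ is an absolute constant.
\end{thm}

For example, if $pn/\log n$ is large then Chernoff's inequality and a union bound show that the binomial random $k$-graph is $(p,2,\eps)$-bounded with high probability. The algorithm then works on all its spanning subgraphs of minimum codegree at least $(1/k+\gamma)pn$. Ferber and Hirschfeld~\cite{FH} showed that such subgraphs have perfect matchings when $1/k$ is replaced by $1/2$; see also~\cite{FK}. Han and Zhao~\cite{HZ} studied the decision problem when edges of a dense $k$-graph are deleted at random, rather than by an adversary.

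Among deterministic results, H\`an, Han and Morris~\cite{HHM} found perfect matchings under a vertex degree condition, assuming two-sided control of $e_H(X_1,\dots,X_k)$ whenever $\prod|X_i|\ge\eps p^kn^k$. Condition (B2) is one-sided and concerns only sets of linear size.

\subsection{Divisibility barriers}
We describe the barriers of~\cite{KKM} in terms of groups, as in Section~6 of that paper.

\begin{defin}
A \emph{labelling} $(G,\phi,g_0)$ of $H$ consists of a finite abelian group $G$, a map $\phi:V\to G$ and an element $g_0\in G$. The \emph{residue} of a set $X\sub V$ of size divisible by $k$ is
\[R(X)=\sum_{v\in X}\phi(v)-\frac{|X|}{k}\,g_0 .\]
A \emph{solution} is a matching $M$ with $R(V(M))=R(V)$, and the labelling is \emph{insoluble} if it has no solution. A \emph{certificate} is an insoluble labelling together with a set of at most $k(|G|-2)$ vertices meeting every edge of non-zero residue.
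\end{defin}

A perfect matching is a solution for every labelling, so a certificate rules one out. Any $|G|$ edges include a non-empty subfamily whose residues sum to zero. Hence a smallest solution has fewer than $|G|$ edges, and certificates with bounded $|G|$ can be checked in polynomial time.

\subsection{Main structural result}
We work under the following weaker assumptions.

\begin{setup}\label{setup}
Let $k\ge3$ and $2\le q\le k$ be integers, let $K\ge1$ and $0<\gamma\le1/k$, and suppose that $1/n\ll\eps\ll\gamma,1/K,1/k$. Let $p>0$, and let $H$ be $(p,K,\eps)$-bounded, with
\begin{itemize}
\item[(deg)] $\delta_1(H)\ge\gamma pn^{k-1}$, and
\item[(codeg)] $d_H(S)\ge(1/q+\gamma)pn$ for all but at most $\eps n^{k-1}$ sets $S$ of size $k-1$.
\end{itemize}
\end{setup}

\begin{thm}\label{structure}
Under Setup~\ref{setup}, $H$ has no perfect matching if and only if it has a certificate with $|G|<q$.
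\end{thm}

For $p=1$ and $q=k$ this is the setup of~\cite{KKM}, and our certificates are $k(k-3)$-certificates in the sense of that paper (see~\cite[Lemma 6.6]{KKM}). Keevash, Knox and Mycroft proved their characterisation with $2k(k-3)$. They conjectured the value $k(k-3)$ and gave an example showing that it would be optimal~\cite[Conjecture 10.3]{KKM}. Theorem~\ref{structure} proves this conjecture.

For $q=3$ the theorem says that the only obstruction is an exact parity barrier. For $q=2$ it says that a perfect matching always exists. In particular, let $H$ be a large Steiner system $S(k-1,k,n)$, so that all codegrees equal $1$. Then $H$ has a perfect matching provided that
\[e_H(X_1,\dots,X_k)\le(2-\gamma)|X_1|\cdots|X_k|/n+\eps n^{k-1}\quad\text{for all }X_1,\dots,X_k,\]
where $\eps=\eps(k,\gamma)>0$. Related results were proved for random Steiner triple systems by Kwan~\cite{Kw}, and for Latin squares under a spectral hypothesis by Eberhard, Manners and Mrazovi\'c~\cite{EMM}.

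\subsection{Contents}
Section~\ref{sec:alg} deduces Theorem~\ref{main} from two lemmas, whose proofs are outlined in Section~\ref{sec:outline}. Sections~\ref{sec:flex}--\ref{sec:key} prove the first of these, which is the key lemma. Section~\ref{sec:structure} proves the second, and with it Theorem~\ref{structure}. Section~\ref{sec:deferred} contains two deferred proofs, and Section~\ref{sec:end} shows that the hypotheses are needed.

\subsection{Notation}
We identify a $k$-graph with its edge set, and a vertex or set of vertices with its indicator vector in $\Z^V$. For a set or tuple $Y$, we write $uvY\in H$ to mean that $u$, $v$ and the members of $Y$ are distinct and form an edge. A tuple with repeated entries has degree zero. An \emph{absorber} for $X\sub V$ is a set $A\sub V\sm X$ such that $H[A]$ and $H[A\cup X]$ both have perfect matchings; whenever we find an absorber we also find these matchings.

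We write $a\ll b$ to mean that $a$ is sufficiently small in terms of $b$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $k,\gamma,K$, but not on $\eps$ or $p$. \emph{Efficiently} means in deterministic time $O(n^{Ck})$ with $C$ absolute. Logarithms are natural, and immaterial rounding is omitted.

Under Setup~\ref{setup} we put $D=pn$, $\Delta=KD$ and $\theta=1/(20k^3)$. We use the following consequence of (B1) without comment: any $j\le k-1$ vertices extend to an ordered edge in at most $\Delta n^{k-1-j}$ ways. In particular, two vertices lie in at most $\Delta n^{k-3}$ common edges.

\section{Algorithms and analysis}\label{sec:alg}

The algorithm rests on two lemmas. The second has no degree hypothesis.

\begin{lemma}[Key lemma]\label{key}
Under Setup~\ref{setup}, we can efficiently find a labelling with $|G|<q$ such that any solution with fewer than $|G|$ edges can be efficiently extended to a perfect matching.
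\end{lemma}

\begin{lemma}\label{quotient}
Let $(G,\phi,g_0)$ be an insoluble labelling of any $k$-graph. Then for some subgroup $G'$, the induced labelling by $G/G'$ belongs to a certificate.
\end{lemma}

We also use colour-coding~\cite{AYZ}: for fixed $m$, one can construct in time $O(n\log n)$ a family of $O(\log n)$ maps $V\to\{1,\dots,m\}$ such that every $m$-set is mapped injectively by one of them.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\gamma$ is small and rational. We may also assume that $n$ is large, as bounded instances are settled by exhaustive search. Boundedness is preserved when $p$ increases, so the algorithm may define $p$ by $\delta_{k-1}(H)=(1/k+\gamma)pn$. Then $\delta_1(H)\ge\binom{n-1}{k-2}pn/k^2\ge\gamma pn^{k-1}$, so Setup~\ref{setup} holds with $q=k$. The procedure is as follows.
\begin{enumerate}[1.]
\item Compute the labelling of Lemma~\ref{key}.
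\item Search for a solution with fewer than $|G|$ edges. If there is one, extend it to a perfect matching and halt.
\item Otherwise, examine each quotient of $G$ and output a certificate.
\end{enumerate}
Lemmas~\ref{key} and~\ref{quotient} show that this is correct. To search for a solution of a given size, we record for each colour-coding map which pairs (colour set, residue) occur among the edges. To search for a bounded set meeting all edges of non-zero residue, we branch to bounded depth over the vertices of such an edge that is not yet met. Both searches are efficient.
\end{proof}

\section{Outlines of the proofs}\label{sec:outline}

The key lemma is proved by absorption~\cite{RRS}, relative to a lattice as in~\cite{Han}. Our hypotheses do not let us count small subgraphs, so we build absorbers in two stages.

First, we discard $o(|H|)$ edges so that every set which is a short signed sum of the remaining edges has an absorber avoiding any prescribed small set. This uses only degree bounds. Its main step adapts Janzer's Cauchy--Schwarz argument for finding conflict-free cycles~\cite{Ja}. Turning signed solutions into true matchings is a theme of Keevash's work on designs~\cite{Ke}. The extraction of absorbers and approximate algebraic structure from an arbitrary Latin square was carried out, by different means, by Montgomery~\cite{Mo}.

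Second, we show that short signed sums exist and can be found. Modulo short sums of edges, all vertices of a large core are expressible in $O(\log n)$ generators. In so low a dimension, some sumset of the edge relations is almost invariant. Its Fourier transform gives random approximate characters that separate vertices whose difference is not a short sum. By (B2) these characters must take nearby values on a large set, and this leads to the group $G$.

Lemma~\ref{quotient} sharpens the subsequence-sum argument of~\cite[Section 8]{KKM}. We build a similar chain of subgroups, but use the later matchings in the chain to shorten the earlier ones.

\section{Flexible edges}\label{sec:flex}

We assume Setup~\ref{setup} in Sections~\ref{sec:flex}--\ref{sec:key}. This section proves the following.

\begin{lemma}\label{flex}
We can efficiently find $J_0\sub H$ with $|H\sm J_0|=o(Dn^{k-1})$ and the following property. Suppose that $X,Z\sub V$ with $|Z|\le n^{1-\theta}/2$, and that we are given an expression $X=\sum_{j=1}^m\pm e_j$ with $e_j\in J_0$ and $m\le\log^{11}n$. Then we can efficiently find an absorber for $X$ of size $O(m)$ that is disjoint from $Z$.
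\end{lemma}

\subsection{Petals and flowers}

\begin{lemma}\label{petals}
We can efficiently find a family $\Y$ of disjoint $(k-2)$-sets and a set $T$ of triples $(v,a,Y)$, with $Y\in\Y$ and $vaY\in H$, such that
\begin{enumerate}[(i)]
\item no two triples agree in two coordinates, and
\item all but $O(n/\log n)$ vertices begin at least $n/\log n$ triples.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda=\gamma/(2kK)$. We run $\lambda n$ rounds, each adding one set to $\Y$. In a given round, let $B$ be the set of vertices beginning fewer than $n/\log n$ triples, and stop if $B$ is empty.

For $v\in B$, forbid the vertices other than $v$ in members of $\Y$, and the second coordinates of triples beginning with $v$. At most $k\lambda n$ vertices are forbidden, so at least $\gamma Dn^{k-2}/2$ edges at $v$ avoid them. Write each such edge as $vaY$. Some $Y$ occurs with at least $\gamma D|B|/2$ pairs $(v,a)$, and each vertex occurs at most $\Delta$ times in either coordinate of these pairs. So we can greedily choose $\gamma|B|/(4K)$ of the pairs, with distinct first and distinct second coordinates. Add $Y$ to $\Y$ and the corresponding triples to $T$.

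This maintains (i). The set $B$ only shrinks and $|T|=O(n^2/\log n)$, so finally $|B|=O(n/\log n)$.
\end{proof}

For $(v,a,Y)\in T$ we call $\{a\}\cup Y$ a \emph{petal} at $v$. Any vertex lies in at most two petals at $v$. A \emph{flower} consists of an edge $e=\{v_1<\dots<v_k\}$, its \emph{centre}, and triples $(v_i,a_i,Y_i)\in T$ for $1\le i\le k$, such that $e$ and the $k$ petals are pairwise disjoint. The union of the petals is the \emph{rim}. It splits into the two \emph{ends} $(a_1,\dots,a_k)$ and $(Y_1,\dots,Y_k)$. Both the centre and the whole vertex set of a flower are perfectly matchable in $H$.

We regard each flower as an edge joining its ends, in a bipartite multigraph with parts $V^k$ and $\Y^k$. This has at most $2n^k$ vertices, which we call \emph{nodes} and also treat as subsets of $V$. Put $N=\Delta n^{k-1}$.
\begin{itemize}
\item[(F1)] Each node is an end of at most $N$ flowers.
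\item[(F2)] For a node $x$ and a vertex $u\notin x$, at most $(k+1)N/n$ flowers with end $x$ contain $u$.
\end{itemize}
Indeed, a flower is determined by its centre and one end, which gives (F1). For (F2), either $u$ is in the centre, or it is in the $i$th entry of the other end for some $i$, and then $u$ and $x$ determine $v_i$. Each of these $k+1$ cases leaves at most $N/n$ centres.

\subsection{Chains}
Let $\ell=2k/\theta$. A \emph{chain} for a flower $F$ is a path of $2\ell-1$ flowers between the ends of $F$ whose nodes and centres are pairwise disjoint. Its \emph{interior} is the union of its centres and internal nodes.

The interior is an absorber for the rim of $F$. To cover the interior together with the rim, take the vertex sets of the odd-numbered flowers and the centres of the even-numbered ones. To cover the interior alone, exchange these roles.

For each flower $F$ we greedily construct a maximal family of chains with disjoint interiors. Each chain is found efficiently by colour-coding, using dynamic programming over the current node and the set of colours used. Call $F$ \emph{good} if we obtain at least $n^{1-\theta}$ chains, and \emph{bad} otherwise. For bad $F$, let $Z_F$ be the union of $V(F)$ and the interiors obtained. Then $|Z_F|=O(n^{1-\theta})$, and $Z_F$ meets the interior of every chain for $F$.

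\begin{lemma}\label{fewbad}
The number of bad flowers is $O(n^{-\theta/4})Nn^k$.
\end{lemma}

\begin{proof}
Suppose there are $\eta Nn^k>0$ bad flowers, and let $A$ be the adjacency matrix of the multigraph they form. Then $h_j=\operatorname{tr}A^{2j}=\sum_{x,z}A^j(x,z)^2$ counts closed walks of length $2j$. The average degree is at least $\eta N$, so $h_\ell\ge(\eta N)^{2\ell}$. H\"older's inequality applied to the eigenvalues gives
\begin{equation}\label{holder}
h_{\ell-1}\le(2n^k)^{1/\ell}h_\ell^{1-1/\ell}=O(n^{\theta/2})\,h_\ell/(\eta N)^2 .
\end{equation}

A closed walk of length $2\ell$ consists of a flower $F$ from $x$ to $y$, a walk $P$ of length $\ell$ from $y$ to $z$, and a walk of length $\ell-1$ from $z$ to $x$. Say that it, and the pair $(F,P)$, \emph{clash} if $V(F)\sm y$ meets $Z_{F'}$ for some $F'$ on $P$. By (F2), each $P$ clashes with $O(n^{-\theta})N$ flowers $F$. By Cauchy--Schwarz and (F1), the number of clashing closed walks is
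\begin{align*}
\sum_{(F,P)\text{ clash}}A^{\ell-1}(x,z)
&\le\Big(\sum_{(F,P)\text{ clash}}A^\ell(y,z)\Big)^{1/2}
\Big(\sum_{(F,P)}\frac{A^{\ell-1}(x,z)^2}{A^\ell(y,z)}\Big)^{1/2}\\
&\le\big(O(n^{-\theta})Nh_\ell\big)^{1/2}\big(Nh_{\ell-1}\big)^{1/2}.
\end{align*}
By \eqref{holder} this is $O(n^{-\theta/4}/\eta)h_\ell$. So if the lemma fails, there is a closed walk none of whose $4\ell$ rotations and reflections clash.

Fix any flower $F'$ on this walk. Consider a node or centre $W$ on the walk that occupies a position outside $F'$. Going round in the shorter direction from $W$ to $F'$, we see that $W$ lies in a flower $F$, outside its forward end, and that $F'$ is among the next $\ell$ flowers. Hence $W\cap Z_{F'}=\emptyset$. As $V(F')\sub Z_{F'}$ and $F'$ was arbitrary, all nodes and centres on the walk are pairwise disjoint. The other $2\ell-1$ flowers thus form a chain for $F'$ whose interior avoids $Z_{F'}$, a contradiction.
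\end{proof}

\begin{proof}[Proof of Lemma~\ref{flex}]
Let $J_0$ consist of the \emph{flexible} edges: those that are the centre of at most $n^{k-\theta/8}$ bad flowers, and whose vertices each begin at least $n/\log n$ triples. Lemmas~\ref{petals} and~\ref{fewbad} give $|H\sm J_0|=o(N)$.

Consider $X=\sum_j\pm e_j$. For each vertex $v$, pair its positive occurrences in this sum with its negative ones. One positive occurrence is left single exactly when $v\in X$. Independently assign to each pair or single occurrence of $v$ a uniformly random triple beginning with $v$, and hence a petal. There are three kinds of failure.
\begin{itemize}
\item A given petal meets $Z\cup\bigcup_je_j$. This has probability $O(n^{-\theta}\log n)$.
\item Two given petals meet. This has probability $O(n^{-1}\log n)$.
\item The triples assigned to a given $e_j$ form a bad flower. This has probability at most $n^{-\theta/8}\log^kn$.
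\end{itemize}
The probabilities sum to $o(1)$, and each event depends on at most $k$ choices. So the method of conditional expectations efficiently finds an assignment with no failure.

Each $e_j$ is now the centre of a good flower, with rim $X_j$ say. Greedily choose disjoint chain interiors $A_j$ for these flowers, avoiding $Z$, $X$ and all the petals. Let $A$ be the union of the $A_j$ and the petals.

Every petal lies in exactly one $X_j$ with positive sign. So $A$ is partitioned by the sets $A_j\cup X_j$ for positive terms and the sets $A_j$ for negative terms. Similarly, $A\cup X$ is partitioned by the sets $A_j\cup X_j$ for negative terms, the sets $A_j$ for positive terms, and the edges formed by each $v\in X$ with the petal of its single occurrence. All these sets are perfectly matchable.
\end{proof}

\section{Short sums and the labelling}\label{sec:lattice}

Put $\beta=\eps^{1/3}$. This section proves the following.

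\begin{lemma}\label{lattice}
We can efficiently find $U\sub V$ and a labelling $(G,\phi,g_0)$ with $|G|<q$ as follows. Let $J=J_0[U]$, let $L\sub\Z^U$ be the lattice generated by the edges of $J$, and let $H_0$ be the set of edges of $H$ with residue zero.
\begin{enumerate}[(i)]
\item Any $z\in L$ with $\|z\|_1\le3k^3$ can be efficiently written as a signed sum of $O(\log^{10}n)$ edges of $J$.
\item The group $\Z^U/L$ has order at most $k^2$. Grouping the vertices of $U$ by their images in it gives fewer than $q$ \emph{classes}, each of size more than $n/q$.
\item A set $X\sub U$ lies in $L$ if and only if $k$ divides $|X|$ and $R(X)=0$.
\item Every $v\in V$ is in $\Omega(Dn^{k-2})$ edges of $H_0$ whose other vertices lie in $U$. All but $2\beta n^{k-1}$ tuples in $V^{k-1}$ have degree at least $(1/k+\gamma/2)D$ in $H_0$.
\end{enumerate}
\end{lemma}

\subsection{The core}
Call a tuple in $V^{k-1}$ \emph{weak} if its degree in $J_0$ is less than $(1/q+2\gamma/3)D$. By (codeg) and Lemma~\ref{flex} there are $O(\eps)n^{k-1}$ weak tuples. Let $U$ be the set of vertices beginning at most $\sqrt\eps\,n^{k-2}$ of them. Then $|V\sm U|=O(\sqrt\eps)n\le\beta n$, and each $v\in U$ is in $O(\sqrt\eps)Dn^{k-2}$ edges that leave $U$.

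Say that $Y\in V^{k-2}$ is \emph{rich} for $v$ if $d_J(vY)\ge(1/q+\gamma/2)D$. The last estimate shows that
\begin{equation}\label{rich}
\text{for each $v\in U$, all but $\beta n^{k-2}$ tuples $Y$ are rich for $v$.}
\end{equation}
By extending the rich tuples that begin in a set $W\sub V$, we obtain for $v\in U$ that
\begin{equation}\label{spread}
|\{(x,Y)\in W\times V^{k-2}:vxY\in J\}|\ge(|W|/n-\beta)\,n^{k-2}D/k .
\end{equation}

For $z\in\Z^U$, let $\kappa(z)$ be the least number of terms in a signed sum of edges of $J$ equal to $z$, with $\kappa(z)=\infty$ if $z\notin L$.

\subsection{Approximate characters}

\begin{lemma}\label{clusters}
Any set of more than $9k^2K$ vertices of $U$ contains distinct $u,v$ with $\kappa(u-v)=O(\log^3n)$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Few generators.} We find $B\sub U$ with $|B|=O(\log n)$ and a map $w:U\to\Z^B$ such that $\|w(v)\|_1$ and $\kappa(v-w(v))$ are $O(\log n)$ for all $v\in U$.

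Start with $A=B=\{v_0\}$ for some $v_0\in U$, and $w(v_0)=v_0$. Suppose that $w$ is defined on $A\ne U$, and let $s=\min(|A|,|U\sm A|)$. Apply \eqref{spread} with $v$ in the smaller of these two sets and $W$ the larger. We get at least $sn^{k-2}D/(3k)$ triples $(a,x,Y)$ with $a\in A$, $x\in U\sm A$ and $axY\in J$. Each pair $(x,Y)$ is in at most $\Delta$ of them, so some $Y$ occurs with at least $s/(3kK)$ vertices $x$. Add the members of $Y$ to $B$. Add each such $x$ to $A$, and put $w(x)=-w(a)-Y$ for a corresponding $a$. Then
\[x-w(x)=(a+x+Y)-(a-w(a)).\]
After $O(\log n)$ steps we have $A=U$, and the bounds follow. Extend $w$ linearly, and note that $\kappa(w(e))=O(\log n)$ for $e\in J$.

\smallskip
\textbf{Step 2: A random character.} Let $S_m\sub\Z^B$ be the set of sums of at most $m$ vectors $\pm w(e)$ with $e\in J$. For $m\le\log^2n$ we have $|S_m|\le\exp(O(\log n\log\log n))$. So for some $m<\log^2n$ the set $S=S_m$ satisfies $|S_{m+1}|\le(1+o(1))|S|$. It follows that $|S\cap(S+w(e))|\ge(1-o(1))|S|$ for all $e\in J$. Call $u,v\in U$ \emph{near} if $w(u)-w(v)\in S-S$, and \emph{far} otherwise. Near pairs satisfy $\kappa(u-v)=O(\log^3n)$.

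Choose $\xi\in(\R/\Z)^B$ at random with density $|S|^{-1}|\sum_{z\in S}e^{2\pi i\xi\cdot z}|^2$. Then $\Exp\cos(2\pi\xi\cdot z)=|S\cap(S+z)|/|S|$ for every $z\in\Z^B$. Put $\psi(z)=\xi\cdot w(z)$. Thus $\Exp\cos(2\pi\psi(e))=1-o(1)$ for $e\in J$, whereas $\Exp\cos(2\pi\psi(u-v))=0$ for far pairs. The latter implies that $\psi(u-v)$ is within $1/6$ of zero with probability at most $2/3$.

\smallskip
\textbf{Step 3: Many near pairs.} Let $r$ be least with $(2/3)^r\le1/(64k^2)$, and let $Q=6(k+1)$. Let $\Psi$ consist of $r$ independent copies of $\psi$, and give $(\R/\Z)^r$ the sup metric. By Markov's inequality we can fix an outcome in which
\begin{itemize}
\item at least half the edges $e\in J$ have $\|\Psi(e)\|\le1/Q$, and
\item at most $n^2/(32k^2)$ ordered far pairs have $\|\Psi(u-v)\|\le1/6$.
\end{itemize}
By \eqref{rich}, at least $pn^k/(3k)$ ordered edges of $J$ have $\|\Psi(e)\|\le1/Q$.

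Cut the torus into $Q^r$ cubes of side $1/Q$, and call their preimages in $U$ \emph{cells}. If one of these ordered edges has its first $k-1$ vertices in given cells $X_1,\dots,X_{k-1}$, then its last vertex lies in a set $W=W(X_1,\dots,X_{k-1})$, the preimage of a cube of side $(k+1)/Q=1/6$. If all these sets had $|W|<n/(4k)$, then (B2) would bound the number of such ordered edges by
\[pn^k/(4k)+Q^{rk}\eps pn^k<pn^k/(3k).\]
So some $W$ has $|W|\ge n/(4k)$, and at least half of its ordered pairs are near. Hence some vertex is near to every member of a set $W_0$ with $|W_0|\ge n/(8k)$.

\smallskip
\textbf{Step 4: Conclusion.} For $v\in U$, let $\mathcal N(v)$ be the set of $Y\in V^{k-2}$ such that $vxY\in J$ for some $x\in W_0$. By \eqref{spread} and (B1), $|\mathcal N(v)|\ge n^{k-2}/(9k^2K)$. So among more than $9k^2K$ vertices there are two, $u$ and $v$, with edges $uxY,vx'Y\in J$ where $x,x'\in W_0$. Then $\kappa(u-v)\le2+\kappa(x-x')=O(\log^3n)$.
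\end{proof}

\subsection{Finding short sums}
Let $\B=\{z\in\Z^U:\|z\|_1\le10k\}$. For $z\in\B$, let $\kappa^*(z)$ be the least number of terms in a bracketed signed sum of edges of $J$ that equals $z$ and in which every bracket evaluates to a member of $\B$. Then $\kappa^*(-z)=\kappa^*(z)$, and $\kappa^*(z+z')\le\kappa^*(z)+\kappa^*(z')$ whenever $z,z',z+z'\in\B$. As $|\B|\le(2n+1)^{10k}$, dynamic programming efficiently lists all $z$ with $\kappa^*(z)\le\log^{10}n$, each with a corresponding sum.

\begin{lemma}\label{narrow}
For $u,v\in U$ we have $\kappa^*(u-v)=O(\kappa(u-v)^3)$.
\end{lemma}

\begin{proof}
A \emph{difference} is a vector $x-y$ with $x,y\in U$, possibly equal. We first show that for any differences $s=a-c$ and $t=b-d$ there is a difference $s\oplus t$ with $\kappa^*(s+t-s\oplus t)\le4$.

Choose $Y\in V^{k-2}$ and $Y'\in V^{k-3}$ uniformly and independently. If $Y$ is rich for both $a$ and $c$, choose $a'$ and $c'$ uniformly subject to $aa'Y,cc'Y\in J$. Each of $a',c'$ takes any given value with probability at most $kK/n$. By \eqref{rich}, with probability at least $1-2\beta-2kK\beta>0$ they are defined, $(c',Y')$ is rich for $b$, and $(a',Y')$ is rich for $d$. We then have edges $bc'yY'$ and $da'xY'$ in $J$, and
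\[aa'Y-cc'Y+bc'yY'-da'xY'=s+t-(x-y).\]
Fix such a choice and put $s\oplus t=x-y$.

For a word $t_1\cdots t_m$ of differences, put $s_0=0$ and $s_i=s_{i-1}\oplus t_i$, and call $s_m$ its \emph{value}. The errors $r_i=s_{i-1}+t_i-s_i$ satisfy $\|r_i\|_1\le6$ and $\kappa^*(r_i)\le4$. We make two observations.
\begin{enumerate}[(a)]
\item If $0<j-i\le2k$, then $s_i+(t_{i+1}+\dots+t_j)-s_j=r_{i+1}+\dots+r_j$ has $\kappa^*\le8k$, since all partial sums lie in $\B$.
\item Exchange $t_i$ and $t_{i+1}$, and use primes for the new word. Then $s_j-s'_j=\sum_{h=i}^j(r'_h-r_h)$ for all $j>i$. All partial sums again lie in $\B$, so $\kappa^*(s_m-s'_m)\le8m$. Hence any reordering of the word changes its value by a vector with $\kappa^*\le8m^3$.
\end{enumerate}

Now suppose that $\kappa(u-v)$ is finite and non-zero. The coordinates of $u-v$ sum to zero, so $u-v=\sum_{j=1}^m(e_j-e'_j)$ with $2m=\kappa(u-v)$. Fix $v_0\in U$. Form a word whose $j$th block consists of the letters $x-v_0$ for $x\in e_j$ and $v_0-x$ for $x\in e'_j$. This block sums to $e_j-e'_j$, so by (a) the value $s$ of the word has $\kappa^*(s)=O(m)$.

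Reorder the word into cancelling pairs followed by $u-v_0$ and $v_0-v$. By (a), the new value $s'$ has $\kappa^*(u-v-s')=O(m)$. By (b), $\kappa^*(s-s')=O(m^3)$. The lemma follows.
\end{proof}

\subsection{The group}

\begin{proof}[Proof of Lemma~\ref{lattice}]
Greedily choose a maximal set $U_0\sub U$ with $\kappa^*(u-v)>\log^{10}n$ for all distinct $u,v\in U_0$. Lemmas~\ref{clusters} and~\ref{narrow} give $|U_0|\le9k^2K$. By maximality we obtain a map $\pi:U\to U_0$ fixing $U_0$, together with an expression of each $v-\pi(v)$ as a signed sum of at most $\log^{10}n$ edges. Extend $\pi$ linearly. Its kernel lies in $L$, so $\Z^U/L\cong\Z^{U_0}/\pi(L)$. This is a presentation of bounded size, so we can compute with it.

For (i), there are only boundedly many possibilities for $\pi(z)$ and for the set $\{\pi(e):e\in J\}$. So we can find a signed sum $z'$ of $O(1)$ edges with $\pi(z')=\pi(z)$. Then $z-z'$ is a signed sum of $O(1)$ vectors $v-\pi(v)$, which proves (i).

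Write $[z]$ for the image of $z$ in $\Z^U/L$. There are at most $9k^2K$ classes. Take $\lambda$ with $\eps\ll\lambda\ll1/K,1/k$, and call a class \emph{large} if it has at least $\lambda n$ vertices. Let $v\in U$ have class $X$. By \eqref{rich}, $v$ begins at least $Dn^{k-2}/(2k)$ ordered edges of $J$. Only $O(\lambda)Dn^{k-2}$ of these have a later vertex in a class that is not large. So some edge at $v$ has its other vertices in large classes $X_2,\dots,X_k$.

Every edge of $J$ extending a tuple in $X_2\times\dots\times X_k$ does so by a vertex of $X$. With $\Pi=|X_2|\cdots|X_k|\ge(\lambda n)^{k-1}$, it follows from \eqref{rich} and (B2) that
\[(\Pi-\beta n^{k-1})(1/q+\gamma/2)pn\le p|X|\Pi+\eps pn^k .\]
Thus $|X|>n/q$, and there are fewer than $q$ classes. By \eqref{rich} again, any $k-1$ classes, with repetition allowed, contain a tuple that extends to an edge of $J$.

Fix $v_0\in U$. Put $\phi(v)=[v-v_0]$ for $v\in U$, and put $G=\phi(U)$ and $g_0=-k[v_0]$. The last observation, applied to the labels $x,y,0,\dots,0$, shows that $g_0-x-y\in G$ for all $x,y\in G$. Taking $x=y=0$ gives $g_0\in G$. Applying it to $g_0-x-y$ and $0$ gives $x+y\in G$. So $G$ is a subgroup, of order less than $q$. Since $G$ and $[v_0]$ generate $\Z^U/L$ and $k[v_0]\in G$, we have (ii). If $X\sub U$ and $k$ divides $|X|$, then $[X]=R(X)$. Every vector in $L$ has coordinate sum divisible by $k$, so (iii) follows.

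Finally, by (deg) each $v\notin U$ is in at least $\gamma Dn^{k-2}/2$ edges whose other vertices lie in $U$. Choose $\phi(v)$ so that at least a $1/k$ fraction of them have residue zero. As $J\sub H_0$, this and \eqref{rich} give (iv).
\end{proof}

\section{The key lemma}\label{sec:key}

A \emph{fractional matching} is a non-negative weighting $w$ of the edges in which every \emph{load} $w(v)=\sum_{e\ni v}w(e)$ is at most $1$. It is \emph{perfect} if all loads equal $1$. Its \emph{pair loads} are $w(uv)=\sum_{e\supseteq\{u,v\}}w(e)$ for $u\ne v$. The next two lemmas are proved in Section~\ref{sec:deferred}.

\begin{lemma}\label{frac}
If $|Z|\le n^{1-\theta}$, we can efficiently find a perfect fractional matching of $H_0-Z$ with pair loads $O(1/n)$.
\end{lemma}

\begin{lemma}\label{nibble}
Given a $k$-graph on at most $n$ vertices and a perfect fractional matching with pair loads $O(1/n)$, we can efficiently find a matching that covers all but $O(n^{1-1/(5k^2)})$ vertices.
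\end{lemma}

\begin{proof}[Proof of Lemma~\ref{key}]
Take the labelling of Lemma~\ref{lattice}, and let $M$ be a solution with fewer than $|G|$ edges.

\smallskip
\textbf{Step 1: A reservoir.} By Lemma~\ref{lattice}(iv), for each $v\notin V(M)$ we can greedily choose $\Omega(n)$ disjoint $(k-1)$-subsets of $U\sm V(M)$ that form edges of $H_0$ with $v$. Put each vertex of $U\sm V(M)$ into a set $W$ independently with probability $n^{-2\theta}$. By Chernoff's inequality, with probability $1-o(1)$ we have $|W|\le2n^{1-2\theta}$ and each $v$ has $\Omega(n^{1-2(k-1)\theta})$ of its sets inside $W$. Each failure event is a tail event for a sum of independent indicators, so its conditional probabilities can be computed in polynomial time. Thus we can find such a set $W=\{u_1,\dots,u_m\}$ deterministically.

\smallskip
\textbf{Step 2: An absorbing set.} Let $X\sub U$ lie in $L$, with $|X|\le3k^3$. Lemmas~\ref{lattice}(i) and~\ref{flex} give an absorber for $X$ of size $O(\log^{10}n)$ avoiding any given set of at most $n^{1-\theta}/3$ vertices. We may take it to have residue zero. Indeed, among $k^2$ disjoint absorbers some $|G|$ have the same residue, and their union is an absorber.

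Let $h=|\Z^U/L|$. Choose disjoint sets $C_1,\dots,C_{m-1}\sub U\sm(W\cup V(M))$, each containing exactly $h$ vertices from each class, and put $C_0=C_m=\emptyset$. Then $[C_i]=0$. For $0<i<m$, every element of $\Z^U/L$ is the image of a subset of $C_i$.

For each $1\le i\le m$ and each $X\sub C_{i-1}\cup\{u_i\}\cup C_i$ with $[X]=0$, find an absorber for $X$ of residue zero. We choose these to be disjoint from each other and from $V(M)\cup W\cup\bigcup_iC_i$. This is possible because only $O(n^{1-2\theta}\log^{10}n)$ vertices are used in total. Let $A$ be the union of the $C_i$ and all these absorbers, so $R(A)=0$.

We claim that $A\cup W'$ is perfectly matchable whenever $W'\sub W$ and $[W']=0$. Choose $C'_i\sub C_i$ with $[C'_i]=-[W'\cap\{u_1,\dots,u_i\}]$ for $0\le i\le m$. The sets
\[X_i=(C_{i-1}\sm C'_{i-1})\cup(W'\cap\{u_i\})\cup C'_i\qquad(1\le i\le m)\]
partition $W'\cup\bigcup_iC_i$, and each has $[X_i]=0$. Match each $X_i$ together with its absorber, and match every other absorber on its own. This proves the claim.

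\smallskip
\textbf{Step 3: Completion.} Apply Lemmas~\ref{frac} and~\ref{nibble} with $Z=V(M)\cup W\cup A$. We obtain a matching in $H_0-Z$ that misses $O(n^{1-1/(5k^2)})$ vertices. Since $2(k-1)\theta<1/(5k^2)$, Step~1 lets us cover these vertices greedily by disjoint edges of $H_0$ whose other vertices lie in $W$.

Let $W'$ be the unused part of $W$. Now $R(V(M))=R(V)$ and $R(A)=0$, and all the new edges have residue zero. So $k$ divides $|W'|$ and $R(W')=0$. By Lemma~\ref{lattice}(iii) we have $[W']=0$, and Step~2 completes the perfect matching.
\end{proof}

\section{Proof of the structure theorem}\label{sec:structure}

If $H$ has no perfect matching, then the labelling of Lemma~\ref{key} is insoluble, and Lemma~\ref{quotient} gives a certificate with $|G|<q$. The converse was noted in the introduction. So Theorem~\ref{structure} follows once we prove Lemma~\ref{quotient}.

\begin{proof}[Proof of Lemma~\ref{quotient}]
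Pass to the quotient by a maximal subgroup for which the quotient is insoluble. We may thus assume that the labelling is soluble modulo every non-trivial subgroup. It suffices to find at most $|G|-2$ edges whose union meets every edge of non-zero residue.

For a matching $M$, let $\Sigma(M)$ be the set of residues of its submatchings. The \emph{stabiliser} of $\Sigma\sub G$ is the subgroup $\{g:\Sigma+g=\Sigma\}$. For vertex-disjoint matchings we have $\Sigma(M\cup M')=\Sigma(M)+\Sigma(M')$. So if adding an edge $e$ to $M$ does not enlarge $\Sigma(M)$, then $R(e)$ stabilises $\Sigma(M'')$ for every matching $M''\supseteq M$. The same holds in any quotient of $G$.

Call a matching $M$ \emph{extremal} in a subgraph $F$ if $\Sigma(M)$ is inclusion-maximal among matchings in $F$, and no smaller matching in $F$ has the same set $\Sigma(M)$.

\smallskip
\textbf{Step 1: A chain of subgroups.} Put $G_0=G$ and $H_1=H$. Let $M_1$ be an extremal matching in $H$ with as many edges as possible. Then the residue of any matching is attained by a matching with at most $|M_1|$ edges.

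Given an extremal matching $M_i$ in $H_i$, let $G_i$ be the stabiliser of $\Sigma(M_i)$. By maximality, every edge of $H_i-V(M_i)$ has residue in $G_i$. If $G_i$ is trivial, put $r=i$ and stop. Otherwise let $S_i$ be a smallest solution modulo $G_i$ in $H$. Put $H_{i+1}=H_i-(V(M_i)\cup V(S_i))$, and let $M_{i+1}$ be extremal in $H_{i+1}$.

We have $G_i\sub\Sigma(M_i)\subsetneq G_{i-1}$. Here the second inclusion is strict because otherwise $S_{i-1}$ and a submatching of $M_i$ would form a solution (with $S_0=\emptyset$). So the process stops, and every edge of non-zero residue meets an edge of $M_1,\dots,M_r$ or $S_1,\dots,S_{r-1}$.

\smallskip
\textbf{Step 2: The sizes of the matchings.} Put $y_i=|G_{i-1}/G_i|-1$ and $z_i=|\Sigma(M_i)|/|G_i|-1$, so that $0\le z_i\le y_i-1$. We show by downward induction that
\begin{equation}\label{short}
|M_i|\le z_i+\sum_{j>i}y_j .
\end{equation}
Add the edges of $M_i$ one at a time. Each edge with residue outside $G_i$ enlarges the set of residues modulo $G_i$, since otherwise its residue would stabilise $\Sigma(M_i)$. So there are at most $z_i$ such edges. An extremal matching has no edge of residue zero, so \eqref{short} holds for $i=r$.

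For $i<r$, the matching $M_{i+1}\cup M_i$ lies in $H_i$ and has the same set of residues as $M_i$. Start from $M_{i+1}$ and run through the edges of $M_i$ with residue in $G_i$, keeping only those that enlarge the current set of residues. This set is always a union of cosets of $G_{i+1}$ in $G_i$. It begins with $z_{i+1}+1$ cosets, so we keep at most $y_{i+1}-z_{i+1}$ edges. Then add the edges of $M_i$ with residue outside $G_i$. The resulting matching has residue set $\Sigma(M_i)$. So $|M_i|\le|M_{i+1}|+y_{i+1}-z_{i+1}+z_i$, which proves \eqref{short}.

\smallskip
\textbf{Step 3: The total.} Put $Y_i=\sum_{j\ge i}y_j$. We have $|M_i|\le Y_i-1$, and $|S_i|\le|M_1|\le Y_1-1$, and $|S_1|\le|G/G_1|-1=y_1$. If $r=1$, the total is at most $y_1-1=|G|-2$. If $r\ge2$, it is at most
\[f(y_1,\dots,y_r)=\sum_{i=1}^r(Y_i-1)+y_1+(r-2)(Y_1-1),\]
and we must compare this with $|G|-2=\prod_j(y_j+1)-2$.

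When all $y_j=1$ we have $f=\binom r2+1+(r-1)(r-2)\le2^r-2$. Indeed, equality holds for $r=2$, and increasing $r$ by one increases the two sides by $3r-2$ and $2^r$ respectively. Increasing any $y_j$ by one increases $f$ by at most $2r-2$, and increases the product by at least $2^{r-1}\ge2r-2$. Hence $f\le|G|-2$.
\end{proof}

\section{Deferred proofs}\label{sec:deferred}

\subsection{Proof of Lemma~\ref{frac}}
Let $H'=H_0-Z$, with vertex set $V'$ of size $n'$. By Lemma~\ref{lattice}(iv), $\delta_1(H')=\Omega(Dn^{k-2})$. We show that $H'$ has a perfect fractional matching with all weights $O(1/(Dn^{k-2}))$. Its pair loads are then $O(1/n)$, and linear programming finds one efficiently.

For $y\in\R^{V'}$, write $y(e)=\sum_{v\in e}y_v$ and $x_+=\max(x,0)$, and put
\[E=\frac1{Dn^{k-2}}\sum_{e\in H'}y(e)_+ .\]
By the separating hyperplane theorem, it suffices to prove that $\sum_vy_v\le O(E)$ for every $y$.

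Let $\lambda>0$ be a small constant depending on $k,\gamma,K$. Order $V'$ by decreasing $y_v$. Let $A$ be the first $\lambda n'$ vertices and $B$ the last $(1/k+\gamma/4)n'$. Put $a=\min_Ay$, $b=\max_By$, $s=(k-1)a+b$ and $F=\sum_v(b-y_v)_+$.

At least $(|A|^{k-1}-2\beta n^{k-1})(1/k+\gamma/2)pn$ ordered edges of $H_0$ begin with $k-1$ vertices of $A$. By (B2), at most $|A|^{k-1}(1/k+\gamma/3)pn+\eps pn^k$ of them end in $B\cup Z$. So $\Omega(Dn^{k-1})$ edges of $H'$ have $y(e)\ge s$, which gives $ns\le O(E)$.

If $v\in e\in H'$, then $y_v\le y(e)_+-(k-1)b+\sum_{u\in e\sm v}(b-y_u)_+$. Average this over the edges at $v$, noting that any other vertex is in an $O(1/n)$ fraction of them. Then sum over $v\in A$, using $-a-(k-1)b=-s+(k-2)(a-b)$. We obtain
\[\sum_{v\in A}(y_v-a)\le O(E)-|A|s+(k-2)|A|(a-b)+C_1\lambda F,\]
where $C_1$ does not depend on $\lambda$. Therefore
\begin{align*}
\sum_vy_v&\le\sum_{v\in A}(y_v-a)+(n'-|B|)a+|B|b-F\\
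&\le O(E)+\Big(\frac1k-\lambda\Big)n's-\Big(\frac\gamma4-(k-2)\lambda\Big)n'(a-b)-(1-C_1\lambda)F .
\end{align*}
As $a\ge b$ and $\lambda$ is small, this is at most $O(E)$. \qed

\subsection{Proof of Lemma~\ref{nibble}}
We use R\"odl's nibble~\cite{Ro}. Polynomial error bounds for it~\cite{KR} and derandomised versions~\cite{Gr} are known; as we need both at once, we give a proof.

Let $\alpha=n^{-1/4}$, and run $T=\log n/(5k^2\alpha)$ rounds. We maintain a matching, a set of $m$ remaining vertices, and a fractional matching $w$ on them with \emph{deficit} $\Phi=\sum_v(1-w(v))$. A deleted vertex that is not covered by the matching is \emph{lost}. Weights will grow by a factor of at most $1+k\alpha$ in each round, so pair loads stay below $O(n^{-1+1/(5k)})\le\alpha^3$.

Fix a prime $P\in[n^{k+1},2n^{k+1}]$. In each round, first round the weights down so that each $\alpha w(e)$ is a multiple of $1/P$. This increases $\Phi$ by $O(1)$. Then select edges pairwise independently, each with probability $\alpha w(e)$, using the sample space of the $P^2$ affine maps on $\Z_P$. Let $X_v$ be the number of selected edges at $v$, and put $X(S)=\sum_{v\in S}X_v$. For $|S|\le k$ we have $\Exp[X(S)(X(S)-1)]=O(\alpha^2)$. We use repeatedly that for integers $x\ge0$,
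\[1-x\le\mathbf 1_{x=0}\le1-x+x(x-1).\]

Delete the vertices of all selected edges, and add to the matching those selected edges that meet no other. At most $k\sum_vX_v(X_v-1)$ vertices are lost, and this has expectation $O(\alpha^2n)$. The number $m'$ of remaining vertices satisfies
\begin{equation}\label{mprime}
\Exp m'\le m-\alpha(m-\Phi)+O(\alpha^2n).
\end{equation}

Multiply the weight of each surviving edge by $1+(k-1)\alpha$. The expected total load is now at least $(1-\alpha)(m-\Phi)-O(\alpha^2n)$. The load at $v$ is at most $(1+(k-1)\alpha)(w(v)-L_v+Q_v)$, where $L_v=\sum_{u\ne v}w(uv)X_u$ and $Q_v\ge0$ has expectation $O(\alpha^2)$. Here
\[w(v)-\Exp L_v=(1-(k-1)\alpha)w(v)+\alpha\sum_{u\ne v}w(uv)(1-w(u)),\]
and $\operatorname{Var}L_v\le k\alpha^3\,\Exp L_v=O(\alpha^4)$. So the expected excess of the loads over $1$, summed over all $v$, is at most $(k-1)\alpha\Phi+O(\alpha^2n)$. Reduce weights to remove the excess, losing at most $k$ times as much total load. With \eqref{mprime}, the new deficit satisfies
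\begin{equation}\label{phiprime}
\Exp\Phi'\le(1+k(k-1)\alpha)\Phi+O(\alpha^2n).
\end{equation}

When $j$ rounds remain, define the potential to be
\[(1-\alpha)^jm+(1+k^2\alpha)^j\Phi+(\text{number of lost vertices}).\]
By \eqref{mprime} and \eqref{phiprime}, its expected increase in one round is $O(e^{k^2\alpha T}\alpha^2n)=O(\alpha^2n^{6/5})$. In each round we choose the sample point that minimises it. The final potential bounds the number of uncovered vertices, and it is at most
\[(1-\alpha)^Tn+O(T\alpha^2n^{6/5})\le n^{1-1/(5k^2)}+O(n^{19/20}\log n).\]
This proves the lemma. \qed

\section{Concluding remarks}\label{sec:end}

\subsection{Tightness of the hypotheses}
Unless $\mathrm P=\mathrm{NP}$, the constant $1/k$ in Theorem~\ref{main} cannot be lowered, and neither (B1) nor (B2) can be removed. Parts (a) and (b) below adapt the space barrier reduction of Szyma\'nska~\cite{Sz}.

\begin{prop}
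Fix $k\ge3$ and $\gamma,\eps>0$. For each of the following conditions, the perfect matching problem is NP-hard for $k$-graphs satisfying it with a suitable $p=o(1)$.
\begin{enumerate}[(a)]
\item $H$ is $(p,2,\eps)$-bounded and $\delta_{k-1}(H)\ge(1/k-\gamma)pn$.
\item $H$ satisfies \textup{(B2)} and $\delta_{k-1}(H)\ge(1-\gamma)pn$.
\item All codegrees lie between $(1-\gamma)pn$ and $pn$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F$ be a $k$-graph on $kt$ vertices, with $t$ large, and let $P\in[t^2,2t^2]$ be prime. In each case we construct $H\supseteq F$ that has a perfect matching if and only if $F$ does.

For (a) and (b), let $V=V(F)\cup(\F_P^2\times\{1,\dots,k\})$ and $p=1/P$. Map $V$ to $\F_P^2$, injectively on $V(F)$ and by projection elsewhere. Let $\Lambda$ consist of the $k$-sets whose images sum to a point of the parabola $\{(x,x^2)\}$. Its codegrees are $(1+o(1))pn$. The non-trivial Fourier coefficients of the parabola have modulus at most $\sqrt P$. So Parseval's identity shows that $\Lambda$ satisfies (B2) with error term $O(\sqrt P\,n^{k-1})=o(pn^k)$.

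For $W\sub\F_P^2$, put $S=W\times\{1\}$ and $T=V(F)\cup(W\times\{1,\dots,k\})$. Let $H$ contain $F$ and all the fibres $\{x\}\times\{1,\dots,k\}$, together with the following edges.
\begin{itemize}
\item For (a), take $W=\F_P^2$ and add the edges of $\Lambda$ that meet $S$. Every codegree is between $P-k$ and $2pn$.
\item For (b), let $W$ be a union of $k$ parallel lines. Add the edges of $\Lambda$ that miss $T$, and all $k$-sets with one vertex in $S$ and another in $T$. A translate of the parabola meets $W$ in at most $2k$ points, so every codegree is at least $kP-O(1)$.
\end{itemize}
In both cases $|H\sm\Lambda|=O(n^{k-1})$, so (B2) holds. Every edge outside $F$ that meets $T$ also meets $S$, and $|T|=k|S|+kt$. So a perfect matching of $H$ must use $t$ edges of $F$. Conversely, the fibres extend any perfect matching of $F$.

For (c), add to $F$ a set $V_g$ of $kt^2$ new vertices with label $g$ for each $g\in\Z_P$, and give $V(F)$ the label $1$. Add all $k$-sets whose labels sum to zero. The codegrees then lie between $kt^2-k$ and $kt^2+2kt$. The new vertices have a perfect matching: for each $g$, use $t^2$ edges with $k-1$ vertices in $V_g$ and one in $V_{-(k-1)g}$. So any perfect matching of $F$ extends to $H$, and the sum of all labels is $kt$. If a perfect matching of $H$ uses $j\le t$ edges of $F$, then $kj\equiv kt\pmod P$, so $j=t$.
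\end{proof}

\subsection{The dense case}
We have not optimised the constant $C$, and our running time beats that of~\cite{KKM} only for large $k$. However, by Theorem~\ref{structure} their own algorithm need only examine exceptional sets of size $k(k-3)$, and their analysis then gives time $O(n^{2k^2-4k+1})$ when $p=1$. Our theorem requires $\gamma>0$, so it does not contain the boundary results of~\cite{Han,HK}.

\subsection{Other degree conditions}
We do not know whether Theorem~\ref{main} has an analogue for minimum $j$-degree, with $j<k-1$, at densities below $1/n$. Step~1 of Lemma~\ref{clusters} uses that a positive proportion of $(k-1)$-sets lie in edges, so another source of short sums would be needed.

\end{document}
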